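\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\cut}{\mathbin{\|}}
\newcommand{\rst}{\mathbin{\restriction}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\htp}{\mathsf{ht}}
\newcommand{\pistol}{0^{\P}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Universality of local core models from weak covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be an inner model, and let $\delta$ be an uncountable regular
cardinal such that $\Pw_\delta(\delta^+)\cap\M$ is stationary. We give a short
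proof of the theorem of Caicedo and Zeman that, under suitable smallness
assumptions, $\K^\M\cut\max(\delta,\omega_2)$ is universal for the mice of $\V$
of size less than $\delta$.

For $\delta>\omega_1$, we show that a counterexample makes weak covering fail
in an auxiliary inner model whose bounded subsets of $\delta$ all lie in $\M$.
This also removes a cofinality hypothesis from the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

An inner model that is close to $\V$ at a single successor cardinal cannot miss
many small mice. Caicedo and Zeman \cite{cz} made this precise by proving that a
short initial segment of the core model of such an inner model $\M$ is universal
for the small mice of $\V$. Their theorem extends S.~Friedman's result that
$0^\sharp$, if it exists, belongs to every inner model with the correct
$\omega_2$. The case $\M=\V$ is due to Mitchell, Schimmerling and Steel; see
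\cite[\S3]{ss}.

The proof in \cite{cz} derives extenders in $\M$ from a comparison that lasts
too long, and shows that $\K^\M$ must absorb one of them. Below a Woodin
cardinal this requires the iterability of a phalanx. That is obtained by
reworking the frequent extension argument of Mitchell-Schimmerling \cite{ms},
with the pressing down done in $\V$ and the individual structures kept in $\M$.

Our main point is that this step can be omitted. The long comparison yields a
subset $Z$ of $\delta$ whose proper initial segments are in $\M$. Any such set
belongs to an inner model $\M'$ that has the same core model as $\M$ below
$\delta$. In $\M'$, the set $Z$ contradicts weak covering.

\subsection{Main result}

Inner models are proper class models of $\zfc$. As in \cite{cz},
$\Pw_\delta(\delta^+)$ consists of the sets $x\subseteq\delta^+$ of size less
than $\delta$ with $x\cap\delta\in\delta$.

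\begin{definition}
Let $W$ be an iterable premouse whose height is a regular cardinal $\gamma$.
Then $W$ is {\bf universal} for a class of premice if its coiteration with any
$N$ in the class ends in fewer than $\gamma$ steps, the main branch on the
$N$-side does not drop, and the last model on the $N$-side is an initial
segment of the last model on the $W$-side.
\end{definition}

\begin{theorem}\label{main}
Let $\M$ be an inner model, and let $\delta$ be an uncountable regular cardinal
such that $\Pw_\delta(\delta^+)\cap\M$ is stationary.
\begin{itemize}
\item[(a)] Suppose that $\V$ has no inner model with a Woodin cardinal, or that
$\pistol$ does not exist in $\M$. If $\delta>\omega_1^\M$, then $\K^\M\cut\delta$
is universal for the iterable premice in $\V$ of size less than $\delta$.
\item[(b)] Suppose that $\pistol$ does not exist in $\M$. If $\delta=\omega_1$,
then $\K^\M\cut\omega_2$ is universal for the countable iterable premice in $\V$.
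\end{itemize}
\end{theorem}

This contains both clauses of the main theorem of \cite{cz}; we have divided
the cases according to $\delta$. Below a Woodin cardinal, \cite{cz} assumes that
$\delta>\omega_1$ and that the smaller set
\[
S_\delta=\{x\in\Pw_\delta(\delta^+)\cap\M\mid\cf^\M(x\cap\delta)>\omega\}
\]
is stationary. That the present hypothesis suffices is clause (a) of the
conjecture in \cite[\S4]{cz}.

\subsection{Sources}

Besides the basic theory of comparison, we use four published facts about
$\K$, stated in Section~\ref{s.background}. Each concerns the core model of a
single universe. No result of \cite{cz} is assumed, but several ideas are taken
from there.

Lemma~\ref{l.abs} is a standard absoluteness argument; compare \cite[\S2]{cz} and
\cite[Lemma 5.12]{cmip}. The conclusions of Lemmas~\ref{l.branch} and
\ref{l.stack} are essentially in \cite[\S3.2]{cz}, which builds on the
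universality proofs of Jensen and of Mitchell-Schindler \cite{msc}. We reach them
with one elementary substructure and no pressing down. The premouse $S$ in
Lemma~\ref{l.stack} is a stack in the spirit of \cite{jsss}. Lemma~\ref{l.pi} is
an observation of \cite{cz}. Our proof of Theorem~\ref{main}(b) uses the copying
idea of \cite[\S3.4]{cz}, shortened by an appeal to the mouse order. Computing
$\K$ locally in a model $L[A]$ is a device of Schimmerling-Steel \cite[\S3]{ss}.
The new ingredient is its use, in Lemma~\ref{l.local} and
Section~\ref{s.a}, for a model that need not be contained in~$\M$.

\section{Core model background and iterability}\label{s.background}

Premice are $1$-small and have Mitchell-Steel indexing, as in \cite{outline}.
(Below $\pistol$, \cite{cz} changes to the indexing of \cite[Chapter 8]{zeman}.
The choice plays no role in our arguments, and we keep one throughout.)
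``Iterable'' refers to normal trees of set length. A premouse is {\bf properly
small} if it has a largest cardinal and no Woodin cardinal.

In Facts~\ref{f.cover}--\ref{f.ind}, assume that there is no inner model with a
Woodin cardinal. Then $\K$ is an iterable proper class premouse. The measurable
cardinal used in its original construction \cite{cmip} was eliminated by
Jensen-Steel \cite{js}. (One may also keep it, as \cite{cz} does. Apart from
$\M$, we compute $\K$ only in models $L[A]$, where the theory of \cite{cmip}
applies; see the remark following \cite[Lemma 3.1.1]{ss}.)

\begin{fact}[Weak covering; {\cite{ms}, \cite[Theorem 1.1]{js}}]\label{f.cover}
If $\delta\ge\omega_2$ is a cardinal, then $\cf(\delta^{+\K})\ge\delta$.
\end{fact}

\begin{fact}[{\cite[Lemma 3.5]{gss}; see also \cite[Theorem 4.10]{fs}}]\label{f.stack}
If $\delta\ge\omega_2$ is a cardinal, then every sound iterable premouse that
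extends $\K\cut\delta$ and projects to $\delta$ is an initial segment of $\K$.
\end{fact}

\begin{fact}[The inductive definition; {\cite[\S6]{cmip}, \cite[\S3]{ss}}]\label{f.ind}
Let $\alpha,\beta$ range over infinite $\K$-cardinals. There are classes
$R_\alpha$ of properly small premice extending $\K\cut\alpha$, the
$\alpha$-strong ones, with the following properties.
\begin{itemize}
\item[(i)] A properly small $P$ extending $\K\cut\alpha$ lies outside $R_\alpha$
iff there is a countable ill-behaved iteration tree on some phalanx
$(Q,P,\alpha)$, where $Q$ is properly small, has size $|\alpha|$, extends
$\K\cut\alpha$, and belongs to $R_\beta$ for all $\beta<\alpha$.
\item[(ii)] $\K\cut\alpha^{+\K}$ is the union of the sound $P\in R_\alpha$ that
project to $\alpha$.
\end{itemize}
\end{fact}

Only the form of Fact~\ref{f.ind} matters here. For regular $\delta>\omega_1$, it
determines $\K\cut\delta$ and the relation
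$\{(\alpha,P)\in H_\delta\mid P\in R_\alpha\}$ by a recursion whose clauses are
first order over $H_\delta$.

An ordinal $\mu<\kappa$ is {\bf strong up to} $\kappa$ in a premouse if
unboundedly many ordinals below $\kappa$ index extenders with critical point
$\mu$. A {\bf pistol} is an active premouse in which some $\mu$ is strong up to
the critical point of the top extender. The least sound iterable pistol is
$\pistol$, and its top extender is a measure. It exists iff some inner model
with a strong cardinal has a club class of indiscernibles.

\begin{fact}[Jensen; {\cite[Chapter 8]{zeman}, see also \cite[\S8]{schindler}}]\label{f.emb}
If $\pistol$ does not exist, then every elementary embedding of $\K$ into a
transitive class is the iteration map of a normal iteration of $\K$.
\end{fact}

Write $P\le^*N$ if, in the coiteration of $P$ and $N$, the main branch on the
$P$-side does not drop and its last model is an initial segment of the other
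last model. Among mice that have no pistol as a proper initial segment, trees
have unique cofinal branches, and $\le^*$ is transitive by the Dodd-Jensen
lemma; see \cite[\S1]{sw} and \cite[\S4]{outline}.

\begin{lemma}\label{l.abs}
Let $P$ be a properly small premouse in an inner model $\M$. Suppose that $\V$
has no inner model with a Woodin cardinal, or that no initial segment of $P$ is
a pistol. The following are equivalent:
\begin{itemize}
\item[(a)] $P$ is iterable in $\V$.
\item[(b)] $P$ is iterable in $\M$.
\item[(c)] In $\M$, every countable premouse that embeds elementarily into $P$
is iterable.
\end{itemize}
\end{lemma}

\begin{proof}
For a tree $\T$ on $P$ of limit length, let $Q(\T)$ be the first level of
$L[M(\T)]$ that projects below $\delta(\T)$, or over which $\delta(\T)$ definably
fails to be Woodin via the extenders of $M(\T)$. Either hypothesis ensures that
$Q(\T)$ exists for all $\T\in\V$. Since $P$ is properly small, the model of any
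cofinal well-founded branch has $Q(\T)$ as an initial segment. At most one
cofinal branch, well-founded or not, has this property \cite[\S6]{outline}.

So, in $\V$ and in $\M$, the premouse $P$ fails to be iterable iff it has a
\emph{bad} tree $\T$: either some one-step extension of $\T$ is ill-founded, or
$Q(\T)$ exists and $\T$ has no cofinal well-founded branch. Badness is absolute
for transitive models of $\zfc^-$ containing $\T$ and, in the limit case,
$Q(\T)$. Indeed, a branch whose model begins with $Q(\T)$ appears in a collapse
extension of such a model by $\Sigma^1_1$-absoluteness, and then in the model
itself by uniqueness and homogeneity. Thus ``$P$ has a bad tree'' is $\Sigma_1$.

It follows that (a) implies (b), and (b) implies (c) by copying. If (a) fails,
then by Shoenfield absoluteness $P$ has a bad tree in an extension of $\M$ by
$\mathsf{col}(\omega,P)$. In $\M$, collapse a countable elementary substructure
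of a large $H_\theta$ containing $P$, and choose a generic filter over the
collapse. The image of $P$ has a bad tree in the resulting model, hence in
$\M$. So (c) fails.
\end{proof}

For the rest of the paper, $\M$ is an inner model for which one of the two
smallness assumptions of Theorem~\ref{main}(a) holds, and $K=\K^\M$. If $\eta$
is a successor cardinal of $K$, then $K\cut\eta$ is properly small. So by
Lemma~\ref{l.abs} the initial segments of $K$ are iterable in $\V$.

\begin{lemma}\label{l.local}
Let $\delta>\omega_1^\M$ be regular, and let $Z\subseteq\delta$ satisfy
$Z\cap\beta\in\M$ for all $\beta<\delta$. Then there is an inner model $\M'$
such that $Z\in\M'$, $\delta\ge\omega_2^{\M'}$, $\M'$ has no inner model with a
Woodin cardinal, and $\K^{\M'}\cut\delta=K\cut\delta$.
\end{lemma}

\begin{proof}
Let $\mathfrak H$ be $(H_\delta^\M,\in)$, expanded by predicates for
$K\cut\delta$ and for the relation ``$P\in R_\alpha$'' of $\M$. In $\M$, choose
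for each $x\in H^\M_\delta$ a bounded set $f(x)\subseteq\delta$ that codes a
transitive elementary substructure of $\mathfrak H$ containing $x$. Put
\[
F=\{(x,\xi)\mid\xi\in f(x)\},\qquad H'=L_\delta[Z,F],\qquad \M'=L[Z,F\cap H'].
\]
The predicates of $\M'$ are contained in its $\delta$-th level $H'$, and $\delta$
is regular. So the usual condensation argument gives $H_\delta^{\M'}=H'$.

For $\beta<\delta$ we have $L_\beta[Z,F]=L_\beta[Z\cap\beta,F]\in H_\delta^\M$.
Hence $H'\subseteq H_\delta^\M$. Also $H'$ is closed under $f$ and under
decoding, so $H'\prec\mathfrak H$ by the Tarski-Vaught test. In particular
$\omega_1^{\M'}=\omega_1^\M<\delta$. If $\pistol$ does not exist in $\M$, then
it does not exist in $\M'$, whose reals are in $\M$. So under either smallness
assumption, $\M'$ has no inner model with a Woodin cardinal.

By elementarity, the predicates of $\mathfrak H$, restricted to $H'$, obey the
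recursion of Fact~\ref{f.ind} over $H_\delta^{\M'}$. By induction on $\alpha$
they coincide with the corresponding predicates of $\M'$. Thus
$\K^{\M'}\cut\delta=K\cut\delta$.
\end{proof}

\section{Universality}

\subsection{Outline}

Let $\delta$ be an uncountable regular cardinal, let $W=K\cut\delta$, and let
$N$ be an iterable premouse of size less than $\delta$. Before stage $\delta$ of
the coiteration of $W$ with $N$, all models on the $N$-side have size less than
$\delta$. None of them can have a non-dropping iterate of $W$ as an initial
segment. So if the coiteration ends before stage $\delta$, it ends as
universality requires. We assume that it lasts $\delta$ steps, and proceed in two
parts.
\begin{itemize}
\item[(A)] We find a premouse $S$ extending $W$ into which many of the
structures $K\cut\kappa^{+K}$ embed cofinally. Stationarity then puts the
induced maps between some of these structures into $\M$.
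\item[(B)] If $\delta>\omega_1^\M$, we use these maps to code $S$ by a set $Z$ as
in Lemma~\ref{l.local}, and contradict weak covering in $\M'$. If
$\delta=\omega_1$, we show that one of the maps contradicts Fact~\ref{f.emb} or
yields $\pistol$.
\end{itemize}

\subsection{Part (A)}

Let $\T$ on $W$ and $\U$ on $N$ be the padded trees of length $\delta+1$ from
the coiteration. Denote their models by $W_\alpha$ and $N_\alpha$, and their
maps by $i_{\alpha,\beta}$ and $j_{\alpha,\beta}$. The models $W_\delta$ and
$N_\delta$ agree below $\delta$.

Fix a large regular $\theta$. Call $X\prec H_\theta$ {\bf good} if $|X|<\delta$,
$X\cap\delta\in\delta$, and $\T,\U\in X$. For good $X$, let
$\kappa=X\cap\delta$, and let $\sigma=\sigma_X:H\to X$ be the inverse of the
transitive collapse. Elements of $X$ of size less than $\delta$ are subsets of
$X$, and $\sigma^{-1}(B)=B\cap\kappa$ for $B\in X\cap\Pw(\delta)$. We recall the
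following from the proof of the comparison lemma \cite[\S3.2]{outline}.
\begin{enumerate}
\item $\kappa$ lies on both main branches, above all their drops. The extenders
used before stage $\kappa$ have length less than $\kappa$, and
$i_{\kappa,\delta}$ is the identity on $\kappa$.
\item Since $|N_\alpha|<\delta$ for $\alpha<\delta$, we have
$\sigma^{-1}(N_\delta)=N_\kappa$ and $\sigma\rst N_\kappa=j_{\kappa,\delta}$. This
map has critical point $\kappa$ and sends $\kappa$ to $\delta$.
\item $W_\kappa$, $W_\delta$, $N_\delta$ and $N_\kappa$ have the same subsets of
$\kappa$, and agree below their common value of $\kappa^+$.
\item There is $A\in\Pw(\kappa)\cap W_\kappa$ with
$i_{\kappa,\delta}(A)\cap\delta\ne j_{\kappa,\delta}(A)$. Otherwise the two
branches would use compatible extenders at $\kappa$.
\end{enumerate}

\begin{lemma}\label{l.branch}
The main branch of $\T$ does not drop, and $i=i_{0,\delta}$ maps $\delta$ into
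$\delta$, so that $W_\delta=N_\delta\cut\delta$. If $X$ is good, then $\kappa$
is regular in $W$, $i_{0,\kappa}(\kappa)=\kappa$, and $i_{0,\kappa}$ maps
$\kappa^{+W}$ cofinally into $\kappa^{+N_\kappa}$.
\end{lemma}

\begin{proof}
Let $X$ be good, and take $A$ as in (4). Then $i_{\kappa,\delta}(A)\notin X$,
for otherwise (1) and (2) would give
$i_{\kappa,\delta}(A)\cap\delta=\sigma(A)=j_{\kappa,\delta}(A)$.

If the main branch of $\T$ drops, then its models between the drop and stage
$\delta$ have size less than $\delta$. As in (2) we get
$i_{\kappa,\delta}=\sigma\rst W_\kappa$, so $i_{\kappa,\delta}(A)\in X$, a
contradiction.

Next suppose that $\mu<\delta$ is least with $i(\mu)\ge\delta$. Then
$\sup i[\mu]<\delta$, so $\sup i[\mu]<\kappa$ by elementarity. The map
$B\mapsto i(B)\cap\kappa$ therefore injects $\Pw(\mu)\cap W$ into $N_\kappa$.
Hence $W$ has fewer than $\delta$ functions $f:[\mu]^{<\omega}\to\Pw(\mu)$, and
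they all belong to $X$. Write $A=i_{0,\kappa}(f)(a)$ with $f\in W$ and
$a\in[\kappa]^{<\omega}$. By (1), $i_{0,\kappa}(\mu)\ge\kappa$, so $f$ can be taken
to be one of these functions. Then $i_{\kappa,\delta}(A)=i(f)(a)\in X$, again a
contradiction.

Thus $i[\delta]\subseteq\delta$, and $i[\kappa]\subseteq\kappa$ by elementarity.
As $W\models\zfc^-$, the map $i$ is cofinal and elementary. So
$W_\delta=N_\delta\cut\delta$, and $W$ has no largest cardinal.

If $g\in W$ mapped some $\mu<\kappa$ cofinally into $\kappa$, then
$\mathrm{rng}(i(g))\cap\kappa$ would witness that $\kappa$ is singular in
$W_\delta$, contrary to (2) and (3). So $\kappa$ is regular in $W$. Now let
$\gamma$ be $\kappa$ or $\kappa^{+W}$. Every ordinal below $i_{0,\kappa}(\gamma)$
has the form $i_{0,\kappa}(f)(a)$, where $f:[\beta]^{<\omega}\to\gamma$ is in $W$
and $\beta<\kappa$. Such an $f$ is bounded in $\gamma$. So $i_{0,\kappa}$ is
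continuous at $\gamma$, which gives the last two assertions.
\end{proof}

Let $\A$ be the set of all $B\subseteq\delta$ in $\V$ such that
$B\cap\beta\in W$ for every $\beta<\delta$. Extend $i$ to $\A$ by
$i(B)=\bigcup_{\beta<\delta}i(B\cap\beta)$. We use G\"odel pairing to code
relations and structures on $\kappa$ or $\delta$ by sets of ordinals.

\begin{lemma}\label{l.stack}
There is a premouse $S$ extending $W$, with $\Pw(\delta)\cap S=\A$ and
$\htp(S)<\delta^+$, such that the following hold for every good $X$.
\begin{itemize}
\item[(a)] $W\cut\kappa^{+W}\in H$ and $\sigma(W\cut\kappa^{+W})=S$.
\item[(b)] $i(\sigma(A))=\sigma(i_{0,\kappa}(A))$ for all
$A\in\Pw(\kappa)\cap W$.
\item[(c)] $\sigma$ maps $\kappa^{+W}$ cofinally into $\htp(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be good and $A\in\Pw(\kappa)\cap W$. Both
$i\rst\kappa=\sigma^{-1}(i\rst\delta)$ and $i_{0,\kappa}(A)\in N_\kappa$ belong to
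$H$. Hence so does
\[
A=\{\xi<\kappa\mid i(\xi)\in i_{0,\kappa}(A)\}.
\]
The sets $A\cap\beta$, $\beta<\kappa$, lie in $W\cut\kappa=\sigma^{-1}(W)$, so
$\sigma(A)\in\A$. Conversely, $B\cap\kappa\in W$ for all $B\in\A$. Thus
$\sigma^{-1}(\A)=\Pw(\kappa)\cap W$.

The set $i(\sigma(A))$ belongs to $X$, and its intersection with $\kappa$ is
$i(A)\cap\kappa=i_{0,\kappa}(A)$. This proves (b).

Let $\C$ be the set of $B\in\A$ such that $i(B)$ codes an initial segment of
$N_\delta$. By (b), $\sigma(A)\in\C$ iff $i_{0,\kappa}(A)$ codes an initial
segment of $N_\kappa$. By (3) and the elementarity of $i_{0,\kappa}$, this holds
iff $A$ codes an initial segment of $W$. So the premice coded in
$\sigma^{-1}(\C)$ form a chain with union $W\cut\kappa^{+W}$. This union
therefore belongs to $H$, and $\sigma$ sends it to the union $S$ of the premice
coded in $\C$. As $\C$ does not depend on $X$, neither does $S$. This proves (a),
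and $\Pw(\delta)\cap S=\A$ follows by elementarity.

By (b), the action of $i_{0,\kappa}$ on $\Pw(\kappa)\cap W$ is
$\sigma^{-1}(i\rst\A)$. Coding ordinals by well-orderings of $\kappa$, we see
that $i_{0,\kappa}\rst\kappa^{+W}\in H$. Its image under $\sigma$ is an
increasing map $e:\htp(S)\to\delta^{+N_\delta}$ with
\[
e(\sigma(\xi))=j_{\kappa,\delta}(i_{0,\kappa}(\xi))\qquad(\xi<\kappa^{+W}).
\]
The iteration map $j_{\kappa,\delta}$ is continuous at $\kappa^{+N_\kappa}$, since
each extender applied along the way has critical point at most the current
image of $\kappa$. So by Lemma~\ref{l.branch} the values on the right are cofinal
in $\delta^{+N_\delta}$, and (c) follows. Finally, by (c), $S$ is a union of
fewer than $\delta$ premice of size $\delta$, so $\htp(S)<\delta^+$.
\end{proof}

Stationarity has not been needed so far. It enters only through the next lemma.

\begin{lemma}\label{l.pi}
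Suppose that $\Pw_\delta(\delta^+)\cap\M$ is stationary. Then there is a good
$X$ with the following property. For arbitrarily large $\lambda<\delta$ of the
form $Y\cap\delta$ with $Y$ good, $\M$ contains an elementary map
$\pi:K\cut\kappa^{+K}\to K\cut\lambda^{+K}$ with critical point $\kappa$ such that
$\pi(A)=\sigma(A)\cap\lambda$ for all $A\in\Pw(\kappa)\cap K$.
\end{lemma}

\begin{proof}
By stationarity, every element of $H_\theta$ belongs to a good set whose
intersection with $\delta^+$ is in $\M$. Fix one such good set $X$, and let $Y$
be another with $X\in Y$. We can make $\lambda=Y\cap\delta$ as large below
$\delta$ as we like. Let $\pi$ be the restriction of
$\sigma_Y^{-1}\circ\sigma_X$ to $K\cut\kappa^{+K}$. In view of
Lemma~\ref{l.stack}(a), it remains to see that $\pi\in\M$. Since
$\htp(S)<\delta^+$, the action of $\pi$ on ordinals is computed from the
increasing enumerations of $X\cap\delta^+$ and $Y\cap\delta^+$. This action
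determines $\pi$, by way of the canonical well-ordering of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}\label{s.a}

Suppose that $N$ is a counterexample. Take $S$ from Lemma~\ref{l.stack} and $X$
from Lemma~\ref{l.pi}. For $\kappa\le\xi<\kappa^{+K}$, let $A_\xi$ be the
$K$-least subset of $\kappa$ that codes $K\cut\xi$, and put
\[
Z=\{\langle\xi,\alpha\rangle\mid\kappa\le\xi<\kappa^{+K}\text{ and }
\alpha\in\sigma(A_\xi)\}\subseteq\delta.
\]
If $\lambda$ and $\pi$ are as in Lemma~\ref{l.pi}, then
$Z\cap\lambda=\{\langle\xi,\alpha\rangle\mid\alpha\in\pi(A_\xi)\}\in\M$. So
Lemma~\ref{l.local} applies to $Z$. Let $\M'$ be the model it provides, and let
$K'=\K^{\M'}$. Thus $K'\cut\delta=W$.

By Lemma~\ref{l.stack}(c), $Z$ codes a cofinal sequence of initial segments of
$S$, of length $\kappa^{+K}<\delta$. Hence
\[
S\in\M'\quad\text{and}\quad\cf^{\M'}(\htp(S))<\delta.
\]
We show that $\htp(S)=\delta^{+K'}$, which contradicts Fact~\ref{f.cover} in
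$\M'$.

Every subset of $\delta$ in $K'$ has its proper initial segments in
$K'\cut\delta=W$, and so belongs to $\A\subseteq S$. Therefore
$\delta^{+K'}\le\htp(S)$.

For the other inequality, note that cofinally many proper initial segments of
$K\cut\kappa^{+K}$ are properly small and project to $\kappa$. So cofinally many
proper initial segments $Q$ of $S$ are properly small and project to $\delta$.
Fix such a $Q$. Any countable elementary substructure of $Q$ is contained in a
good $Y$ with $Q\in Y$. It therefore embeds into $\sigma_Y^{-1}(Q)$, which is an
initial segment of $K$ by Lemma~\ref{l.stack}(a). Also, if $K$ has no pistol as
an initial segment, then neither does $Q$. By Lemma~\ref{l.abs}, applied first to
$\V$ and then to $\M'$, the premouse $Q$ is iterable in $\M'$. By
Fact~\ref{f.stack} in $\M'$, it is an initial segment of $K'$, necessarily of
height less than $\delta^{+K'}$. Hence $\htp(S)\le\delta^{+K'}$. \qed

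\subsection{Proof of Theorem \ref{main}(b)}

Now $\delta=\omega_1$, and no initial segment of $K$, or of an iterate of $K$, is
a pistol. Suppose that $N$ is a countable counterexample. If $\pistol$ exists in
$\V$, then it is a counterexample too, and we take $N=\pistol$. So in any case no
proper initial segment of $N$ is a pistol.

The coiteration of $K\cut\omega_2$ with $N$ lasts $\omega_2$ steps.
Lemma~\ref{l.branch}, applied at $\omega_2$, gives
\[
K\cut\omega_2\le^*N.
\]
The first $\delta$ steps form the coiteration of $W=K\cut\delta$ with $N$, and we
use the notation of Part (A) for these. Fix $X,\kappa,\sigma,\lambda$ and
$\pi\in\M$ as in Lemma~\ref{l.pi}.

\medskip
\noindent{\bf Case 1.} No ordinal is strong up to $\delta$ in $W$.

By the elementarity of $i$ and of good sets, no ordinal is strong up to $\kappa$
or up to $\lambda$ in $N_\delta$.

Work in $\M$, and let $k:K\to K^*$ be the ultrapower by the
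$(\kappa,\lambda)$-extender derived from $\pi$. It has critical point $\kappa$,
and $k(K\cut\kappa)=K\cut\lambda$. If $K^*$ were well-founded, then $k$ would be
an iteration map by Fact~\ref{f.emb}. The first extender used in the iteration
would then give a disagreement between $K$ and $K^*$ below $k(\kappa)=\lambda$.
So $K^*$ is ill-founded. Choose ordinals $a_n<\lambda$ and ordinal-valued
functions $f_n\in K$ on $\kappa$, for $n<\omega$, such that
\[
(a_n,a_{n+1})\in\pi(A_n),\quad\text{where}\quad
A_n=\{(\xi,\zeta)\in\kappa^2\mid f_{n+1}(\zeta)<f_n(\xi)\}.
\]
Let $\eta$ be a large successor cardinal of $K$, and let $P$ be the collapse of
the hull of $(\lambda+1)\cup\{f_n\mid n<\omega\}$ in $K\cut\eta$. We keep the
names $f_n$ for the collapsed functions; the sets $A_n$ do not change. By
Theorem~\ref{main}(a), applied inside $\M$ to $\M$ itself and the cardinal
$\omega_2^\V$, we have $P\le^*K\cut\omega_2^\V$.

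Return to $\V$. There $P$ is iterable by Lemma~\ref{l.abs}, and $P\le^*N$ by
transitivity. Let $(\T',\U')$ be the coiteration of $P$ with $N$, let $N'$ be
the last model of $\U'$, and let $i'$ be the iteration map from $P$ to an initial
segment of $N'$.

The premice $P$ and $W$ agree below $\lambda$, which is regular in both. So the
first $\lambda$ steps of $(\T',\U')$ use the same extenders as those of
$(\T,\U)$. An extender used at a stage $\ge\kappa$ has critical point
$\ge\kappa$: otherwise, by the initial segment condition, its critical point
would be strong up to $\kappa$ in $N_\delta$. The same holds for $\lambda$. This
has two consequences.

First, $\lambda$ is on the main branch of $\T'$, and $i'$ agrees with $i$ on
$K\cut\lambda$. In particular,
$i_{0,\kappa}(A_n)=i(A_n)\cap\kappa^2\subseteq i'(A_n)$.

Second, the part of $\U'$ from stage $\kappa$ on is a tree on $N_\kappa$, and by
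(3) its indices are at least $\kappa^{+N_\kappa}$. Copy it to $N_\delta$ by
$j_{\kappa,\delta}=\sigma\rst N_\kappa$. The copy is a normal continuation of
$\U$, and cofinal branches are unique, so its models are well-founded. The last
copy map $\sigma'$ is defined on $N'$ and agrees with $\sigma$ on
$\Pw(\kappa)\cap N_\kappa$.

Since $(a_n,a_{n+1})\in\sigma(A_n)$, Lemma~\ref{l.stack}(b) now gives
\[
(i(a_n),i(a_{n+1}))\in i(\sigma(A_n))=\sigma'(i_{0,\kappa}(A_n))
\subseteq\sigma'(i'(A_n)).
\]
So the ordinals $\sigma'(i'(f_n))(i(a_n))$ form an infinite descending sequence,
a contradiction.

\medskip
\noindent{\bf Case 2.} Some ordinal is strong up to $\delta$ in $W$.

By elementarity, both $W$ and $N_\delta$ have an ordinal that is strong up to
$\kappa$. So any extender with critical point $\kappa$ used in $\T$ or $\U$ is
the top extender of a pistol. None is used in $\T$, and hence
$i(\kappa)=\kappa$. One is used in $\U$, so $N=\pistol$ and
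\[
D^*=\{A\in\Pw(\kappa)\cap N_\kappa\mid\kappa\in\sigma(A)\}
\]
is the top measure of an iterate of $N$. Thus
$(N_\kappa\cut\kappa^{+N_\kappa},D^*)$ is iterable by its measure. Let
\[
D=\{A\in\Pw(\kappa)\cap K\mid\kappa\in\pi(A)\}\in\M.
\]
For any sequence $\vec A=\langle A_\xi\mid\xi<\kappa\rangle\in K$ of subsets of
$\kappa$, the set
\[
\{\xi<\kappa\mid A_\xi\in D\}=\{\xi<\kappa\mid\kappa\in\pi(\vec A)_\xi\}
\]
is in $K$. By Lemma~\ref{l.stack}(b) and $i(\kappa)=\kappa$, the map
$i_{0,\kappa}$ sends it to
$\{\xi<\kappa\mid i_{0,\kappa}(\vec A)_\xi\in D^*\}$. So $(K\cut\kappa^{+K},D)$ is
amenable, and $i_{0,\kappa}$ embeds it $\Sigma_0$-elementarily into
$(N_\kappa\cut\kappa^{+N_\kappa},D^*)$. It is therefore iterable by its measure as
well. Iterating it through the ordinals inside $\M$ produces an inner model with
a strong cardinal, together with a club class of indiscernibles for that model.
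So $\pistol$ exists in $\M$, contrary to hypothesis. \qed

\section{Discussion}

\subsection{The case $\delta>\omega_1^\M$}

In \cite{cz}, the substructures whose traces lie in $\M$ must also support the
frequent extension argument, and this is why $S_\delta$ appears there. Here they
serve only to put the initial segments of $Z$ into $\M$, so their cofinality is
irrelevant. Covering arguments enter only through Facts~\ref{f.cover} and
\ref{f.stack}, which are applied as published, inside the one model $\M'$.

\subsection{The case $\delta=\omega_1^\M$}

A separate argument is needed here. By an example of Jensen described in
\cite[\S1.2]{cz}, a countable mouse can iterate past $\K\cut\omega_1$ even when
$\M=\V$. Our argument relies on the absence of overlapping extenders. It does not
settle clause (b) of the conjecture in \cite[\S4]{cz}, which asks for
Theorem~\ref{main}(b) below a Woodin cardinal.

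\end{document}
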